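\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\coo}{c_{00}}
\newcommand{\vp}{\varepsilon}
\newcommand{\GM}{\mathcal{GM}}
\newcommand{\bQ}{\mathbf Q}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}

\title[A short proof of subsequential minimality]{A short proof of subsequential minimality in Gowers and Maurey spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ferenczi and Schlumprecht constructed a variant of the Gowers--Maurey space which has no unconditional basic sequence, although each of its block subspaces contains two intertwined equivalent block sequences. We give a short, self-contained proof of their theorem, based on a single elementary induction.
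\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We first recall the place of the theorem of Ferenczi and Schlumprecht \cite{FS} in the classification of Banach spaces, and then explain how its proof can be shortened.

\subsection{Gowers' program and the criterion of Casazza}

Gowers \cite{G2} proposed to look for hereditary, mutually exclusive classes of spaces such that every Banach space has a subspace in one of them. Ferenczi and Rosendal \cite{FR} obtained a list of six classes. Two of them consist of {\em hereditarily indecomposable} (HI) spaces, in which no two infinite dimensional subspaces form a topological direct sum. The first such space is due to Gowers and Maurey \cite{GM}.

The spaces of type (2) in this list are HI, tight and sequentially minimal. A basis $(e_i)$ is {\em tight} if for each infinite dimensional space $Y$ there are intervals $I_1<I_2<\cdots$ such that $Y$ does not embed into $[e_i:i\notin\bigcup_{j\in B}I_j]$ for any infinite set $B$. A space with a basis is {\em sequentially minimal} if each block subspace contains a block sequence $(z_j)$ such that every subspace of the space contains a copy of a subsequence of $(z_j)$.

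Casazza's criterion (see \cite{G1}) asks that no block sequence have equivalent odd and even subsequences. By the dichotomies of \cite{FR}, an HI space in which this criterion fails in every block subspace has a subspace of type (2). The first example was obtained in this way, from the following theorem.

\begin{thm}[{\cite[Theorem 1.7]{FS}}]\label{T:FS}
Some version of the Gowers--Maurey space has no unconditional basic sequence, and has in every block subspace a block sequence $(y_n)$ for which $(y_{2n})$ and $(y_{2n+1})$ are equivalent.
\end{thm}

Argyros and Motakis \cite{AM} later built another space with these two properties, and with many others. It is modelled on Tsirelson's space, and its analysis uses saturation under constraints, special convex combinations and a Ramsey type argument.

\subsection{The main result}

We prove Theorem \ref{T:FS} in the following stronger form, for real or complex scalars.

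\begin{thm}\label{T:main}
The version $X$ of the Gowers--Maurey space defined in Section \ref{S:space} has the following properties.
\begin{itemize}
\item[(a)] $X$ is HI. In particular it has no unconditional basic sequence.
\item[(b)] For any block subspaces $U$ and $V$ there are vectors $u_1<v_1<u_2<v_2<\cdots$, with $u_t\in U$ and $v_t\in V$, such that $(u_t)$ and $(v_t)$ are seminormalized and equivalent, with absolute constants.
\end{itemize}
\end{thm}

Theorem \ref{T:FS} follows by taking $U=V$. The proof is contained in Sections \ref{S:space}--\ref{S:proof}. It uses no outside result apart from the principle of small perturbations.

Section \ref{S:cons} is not needed for the proof. There we recover the two corollaries of Theorem \ref{T:FS} given in \cite{FS}. We also show that our lemmas apply to the space $\GM$ of \cite{FS} itself, for a sufficiently lacunary choice of its parameters. In particular that space is then HI, a point which was left open in \cite{FS}.

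\subsection{Some comments on the proof}

Let $f(m)=\log_2(m+1)$. The general plan is that of \cite{FS}, which draws on \cite{S2}. Sums of $m$ of the $u_t$, or of the $v_t$, have norm at least of order $m/\sqrt{f(m)}$, while sums of $m$ differences $u_t-v_t$ have norm at most of order $m/f(m)$. The differences are then dominated by both sequences, and this gives the equivalence.

In \cite{FS} the plan is carried out with yardstick vectors, special rapidly increasing sequences, the identification of spreading models with the basis of Schlumprecht's space \cite{S1}, and the partial unconditionality theorems of Elton and Odell. Three observations let us avoid this machinery.

First, call a vector {\em flat} if cutting it into a given number of pieces increases the total norm by a factor of at most $5/4$. An upper estimate for flat vectors implies one for all vectors (Lemma \ref{L:split}). This is a form of James' blocking argument \cite{J}. We use it both to produce flat vectors and to prove the estimate of order $m/f(m)$.

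Second, our coding prescribes a long interval of sizes for the next functional, and not a single size. We find a vector on which functionals of smaller or larger size fall short of the norm, so it must be normed by functionals of the prescribed sizes. We never compute its norm. The vector comes from two successive blockings, as do the terms of the special rapidly increasing sequences of \cite{FS}.

Third, a special functional may use a subset of the consecutive pairs of a special sequence. This device is taken from \cite{AM}. Together with free signs, it makes the lower estimate immediate.

The scheme of regular and special functionals, and the use of rapidly increasing sequences, come from \cite{S1,GM}. The idea of coding goes back to Maurey and Rosenthal \cite{MR}.

\subsection{Some preliminary definitions}

Subspaces are closed and infinite dimensional. Vectors and functionals belong to $\coo$, whose unit vectors are written $e_i$ or $e_i^*$. The range $\ran x$ is the smallest interval containing $\supp x$, and $Ex$ is the restriction of $x$ to an interval $E$. We write $x<y$ when $x,y$ are nonzero and $\max\supp x<\min\supp y$. A {\em sign} is a root of unity in the scalar field. We put
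$$f(t)=\log_2(t+1),\qquad g(t)=\sqrt{f(t)},\qquad f(\infty)=g(\infty)=\infty .$$
Note that $g(2)>5/4$, and that $f(2m)$ and $f(m^2)$ are at most $2f(m)$. For $a=(a_t)\in\coo$ let
$$\|a\|_g=\sup\Big\{\frac1{g(|F|)}\sum_{t\in F}|a_t| : F\subset\N\text{ finite and nonempty}\Big\}.$$

\section{Construction of the space}\label{S:space}

Put $\nu(n)=2^{4n^{4n}}$, $N_1=2^{16}$ and $N_{j+1}=\nu(N_j)$. Then
\begin{equation}\label{E:growth}
g(\nu(n))\ge 2n^{2n},\qquad g(N_j)\ge 2^{j+1},\qquad N_{j+1}\ge 2N_j .
\end{equation}
Let $\bQ$ be the set of elements of $\coo$ with coordinates in the countable field generated by the signs and the numbers $g(k)$, $k\in\N$. Fix a list $h_1,h_2,\ldots$ in which every finite sequence of elements of $\bQ$, including the empty one, occurs infinitely often.

We define sets $W_k\subset\bQ$, $2\le k\le\infty$, whose elements are said to have {\em size} $k$. These sets need not be disjoint. We write
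$$W=\bigcup_{2\le k\le\infty}W_k,\qquad A_j=\bigcup_{N_j<k\le N_{j+1}}W_k .$$
A sequence $\phi_1<\phi_2<\cdots$ is {\em special} if there are $j_1<j_2<\cdots$ with
\begin{equation}\label{E:special}
\phi_i\in A_{j_i}\quad\text{and}\quad h_{j_i}=(\phi_1,\ldots,\phi_{i-1})\quad\text{for all }i .
\end{equation}
The set $W_\infty$ consists of the functionals $\lambda e_i^*$, with $\lambda$ a sign. The sets $W_k$, $2\le k<\infty$, are generated inductively by the following two rules, in which $E$ is any interval and the $\lambda_t$ are any signs.
\begin{itemize}
\item[(R)] If $\phi_1<\cdots<\phi_k$ are in $W$, then $W_k$ contains the {\em regular} functional
$$\frac1{f(k)}\,E\sum_{t=1}^k\lambda_t\phi_t .$$
\item[(S)] If $\phi_1<\cdots<\phi_{2p}$ is special and $T\subset\{t\in\N: g(k)\le t\le p\}$ has at most $k/2$ elements, then $W_k$ contains the {\em special} functional
$$\frac1{g(k)}\,E\sum_{t\in T}\lambda_t(\phi_{2t-1}+\phi_{2t}).$$
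\end{itemize}
The space $X$ is the completion of $\coo$ for the norm $\|x\|=\sup_{\psi\in W}|\psi(x)|$.

The elements of $W$ have coordinates of modulus at most $1$, and each $W_k$, $k<\infty$, is stable under restriction to intervals. Hence $(e_i)$ is a normalized bimonotone basis of $X$. For $n\in\N$ let
$$\|x\|_{(n)}=\max\Big\{\sum_{s=1}^r\|E_sx\| : r\le n,\ E_1<\cdots<E_r\text{ intervals}\Big\},$$
so that $\|x\|\le\|x\|_{(n)}\le\|x\|_{\ell_1}$. Applying (R) to functionals which almost norm the pieces $E_sx$, we get
\begin{equation}\label{E:lower}
\|x\|_{(n)}\le f(n)\|x\| .
\end{equation}
For $\psi\in W_k$ with $k<\infty$, the form of $\psi$ gives
\begin{equation}\label{E:size}
|\psi(x)|\le\frac{\|x\|_{(k)}}{g(k)},\qquad\text{and}\qquad |\psi(x)|\le\frac{\|x\|_{(k)}}{f(k)}\ \text{ if $\psi$ is regular.}
\end{equation}

\section{Some observations on flat vectors}\label{S:flat}

\subsection{Reduction to flat vectors}

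\begin{defin}
Let $n\ge2$. A vector $x\in\coo$ is {\em $n$-flat} if $\|x\|_{(n)}\le\frac54\|x\|$.
\end{defin}

By \eqref{E:size}, functionals of size at most $n$ are bounded on such a vector by $\frac5{4g(2)}\|x\|$. Since $g(2)>5/4$, it follows that
\begin{equation}\label{E:flat}
\|x\|=\sup\{|\psi(x)|:\psi\in W_k,\ n<k\le\infty\}\quad\text{if $x$ is $n$-flat.}
\end{equation}

Given $x_1<\cdots<x_m$ in $B_X$ and an interval $I\subset\{1,\ldots,m\}$, we write $x_I=\sum_{i\in I}x_i$. If $E_1<\cdots<E_r$ are intervals, each $E_sx_I$ is the sum of some $x_{I_s}$ and of at most two restrictions of single vectors $x_i$, where the $I_s$ are disjoint subintervals of $I$. Hence, for $\vp,B\ge0$,
\begin{equation}\label{E:cut}
\begin{gathered}
\text{if }\ \|x_I\|\le\vp|I|+B\ \text{ for all }I,\\
\text{then }\ \|x_I\|_{(n)}\le\vp|I|+n(B+2)\ \text{ for all }I.
\end{gathered}
\end{equation}

\begin{lem}\label{L:split}
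Let $x_1<\cdots<x_m$ be in $B_X$, let $b\ge8$ and $n_1,\ldots,n_d\ge2$. Assume, for $c=1,\ldots,d$, that $\|x_I\|\le(4/5)^c|I|+b$ whenever $x_I$ is $n_c$-flat. Then
$$\|x_I\|\le(4/5)^d|I|+b\,n_1\cdots n_d\quad\text{for every interval }I .$$
\end{lem}

\begin{proof}
We use induction on $d$. The case $d=0$ is the triangle inequality. Let $d\ge1$ and $B=b\,n_1\cdots n_{d-1}$. If $x_I$ is $n_d$-flat, the assumption applies. If not, the induction hypothesis and \eqref{E:cut} give
$$\|x_I\|\le\tfrac45\|x_I\|_{(n_d)}\le(4/5)^d|I|+\tfrac45n_d(B+2),$$
and $\frac45(B+2)\le B$ because $B\ge8$.
\end{proof}

\subsection{Existence of flat vectors}

\begin{lem}\label{L:James}
Let $n\ge2^{16}$, $m=n^{2n}$, and let $x_1<\cdots<x_m$ be normalized. Then some $x_I$ is $n$-flat and has norm greater than $n$.
\end{lem}

\begin{proof}
Otherwise Lemma \ref{L:split} applies with $b=d=n_1=\cdots=n_d=n$. Together with \eqref{E:lower} it gives
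$$\frac m{f(m)}\le\Big\|\sum_{i=1}^mx_i\Big\|\le(4/5)^nm+n^{n+1}\le2(4/5)^nm .$$
Thus $(5/4)^n\le2f(m)\le2n^2$, which is false.
\end{proof}

\begin{defin}
A block sequence $(x_i)$ in $B_X$ is a {\em rapidly increasing sequence} (RIS) with parameters $(n_i)$ if, for all $i$,
$$\|x_i\|_{(n_i)}\le2,\qquad n_{i+1}\ge2n_i,\qquad g(n_{i+1})\ge2^i\|x_i\|_{\ell_1}.$$
\end{defin}

By Lemma \ref{L:James}, every block subspace contains a normalized RIS. If $(x_i)$ is an RIS and $\psi\in W_k$, $2\le k\le\infty$, then
\begin{equation}\label{E:RIS1}
\sum_{i:\,n_i<k}|\psi(x_i)|\le2 .
\end{equation}
Indeed, for $k=\infty$ at most one term is nonzero. For $k<\infty$ the last term is at most $1$, and each earlier one is at most $\|x_i\|_{\ell_1}/g(n_{i+1})\le2^{-i}$ by \eqref{E:size}. For the indices with $n_i\ge k$, \eqref{E:size} gives
\begin{equation}\label{E:RIS2}
|\psi(x_i)|\le\frac2{g(k)},\qquad\text{and}\qquad|\psi(x_i)|\le\frac2{f(k)}\ \text{ if $\psi$ is regular.}
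\end{equation}

\begin{lem}\label{L:window}
Let $n\ge2^{16}$. Every block subspace contains a normalized $n$-flat vector $y$ such that $|\psi(y)|\le3/n$ whenever $\psi\in W_k$ and $\nu(n)<k\le\infty$.
\end{lem}

\begin{proof}
Take the first $m=n^{2n}$ terms of a normalized RIS in the subspace. For $\psi$ as in the statement, \eqref{E:RIS1}, \eqref{E:RIS2} and \eqref{E:growth} give $\sum_{i\le m}|\psi(x_i)|\le2+2m/g(k)\le3$. Put $y=x_I/\|x_I\|$, with $I$ given by Lemma \ref{L:James}.
\end{proof}

\subsection{Upper estimates}

\begin{defin}
A block sequence $(w_t)$ in $B_X$ is {\em tame} if
$$\sum_{t\in F}|\psi(w_t)|\le12+\frac{2|F|}{f(k)}$$
for all finite $F\subset\N$ and all $\psi\in W_k$, $2\le k\le\infty$.
\end{defin}

\begin{lem}\label{L:tame}
There is an absolute constant $C\ge25$ such that the following holds for every tame sequence $(w_t)$.
\begin{itemize}
\item[(a)] If $|F|=m\ge1$, $|\lambda_t|=1$ and $1\le n\le m^{1/4}$, then
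$$\Big\|\sum_{t\in F}\lambda_tw_t\Big\|\le\Big\|\sum_{t\in F}\lambda_tw_t\Big\|_{(n)}\le C\frac m{f(m)} .$$
\item[(b)] $\|\sum_ta_tw_t\|\le C\|a\|_g$ for all $a\in\coo$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Enumerate the vectors $\lambda_tw_t$, $t\in F$, as $x_1<\cdots<x_m$, and put $n_c=\lfloor4^{(5/4)^c}\rfloor$. If $k>n_c$, then $2/f(k)\le(4/5)^c$. By \eqref{E:flat} and tameness, Lemma \ref{L:split} therefore applies with $b=12$ and any $d$. Moreover $n_1\cdots n_d\le2^{10(5/4)^d}$.

Let $d\ge0$ be the largest integer with $(5/4)^d\le f(m)/20$, or $d=0$ if there is none. Then $(4/5)^d\le25/f(m)$ and $n_1\cdots n_d\le\sqrt{m+1}$. Lemma \ref{L:split} and \eqref{E:cut} now give, for a suitable absolute $C$,
$$\Big\|\sum_{i=1}^mx_i\Big\|_{(n)}\le\frac{25m}{f(m)}+14\,m^{1/4}\sqrt{m+1}\le C\frac m{f(m)} .$$

(b) Let $\psi\in W$ and $F_d=\{t\in\supp a:|\psi(w_t)|>2^{-d}\}$ for $d\ge1$. If $m=|F_d|\ge1$, then (a) gives $2^{-d}m\le Cm/f(m)$. Thus $f(|F_d|)\le C2^d$, and
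$$\Big|\psi\Big(\sum_ta_tw_t\Big)\Big|\le\sum_{d\ge1}2^{1-d}\sum_{t\in F_d}|a_t|\le\|a\|_g\sum_{d\ge1}2^{1-d}\sqrt{C2^d}\le5\sqrt C\,\|a\|_g .$$
Finally $5\sqrt C\le C$.
\end{proof}

\section{Construction of the intertwined sequences}\label{S:proof}

\begin{defin}
We call $(y,\phi)$ a {\em $j$-pair} if $\|y\|\le1$, $\|y\|_{(N_j)}\le2$, $\phi\in A_j$, $\ran\phi\subset\ran y$, $\phi(y)=\frac12$, and
\begin{equation}\label{E:pair}
|\psi(y)|\le2^{-l}+\frac3{N_j}\quad\text{whenever }\psi\in A_l\text{ and }l\ne j .
\end{equation}
\end{defin}

\begin{lem}\label{L:pair}
For every $j$ and every block subspace $Y$ there is a $j$-pair $(y,\phi)$ with $y\in Y$.
\end{lem}

\begin{proof}
Let $y_0\in Y$ be given by Lemma \ref{L:window} for $n=N_j$, and let $\psi\in A_l$. If $l>j$, then $|\psi(y_0)|\le3/N_j$. If $l<j$, then $|\psi(y_0)|\le2/g(N_l)\le2^{-l}$ by \eqref{E:size} and \eqref{E:growth}.

By \eqref{E:flat}, $y_0$ is normed by the functionals of size greater than $N_j$. Those of size greater than $N_{j+1}$ are bounded on $y_0$ by $3/N_j<1/2$. So $|\phi(y_0)|>1/2$ for some $\phi\in A_j$. Restrict $\phi$ to $\ran y_0$ and put $y=y_0/(2\phi(y_0))$.
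\end{proof}

A {\em dependent sequence} is a sequence of $j_i$-pairs $(y_i,\phi_i)$, $j_1<j_2<\cdots$, such that \eqref{E:special} holds and $(y_i)$ is an RIS with parameters $n_i=N_{j_i}$.

Such sequences are built one term at a time. Since $(\phi_1,\ldots,\phi_{i-1})$ occurs infinitely often in the list $(h_j)$, we can choose $j_i$ as in \eqref{E:special} and as large as the RIS conditions require. Then any $j_i$-pair with $y_i>y_{i-1}$ will do. By Lemma \ref{L:pair}, each $y_i$ may be taken in a prescribed block subspace.

\begin{prop}\label{P:main}
Let $(y_i,\phi_i)$ be a dependent sequence. Put $u_t=y_{2t-1}$, $v_t=y_{2t}$ and $w_t=\frac12(u_t-v_t)$. Then
\begin{itemize}
\item[(a)] $\|a\|_g\le6\|\sum a_tu_t\|$ and $\|a\|_g\le6\|\sum a_tv_t\|$ for all $a\in\coo$,
\item[(b)] $(w_t)$ is tame.
\end{itemize}
\end{prop}

\begin{proof}
(a) Let $x$ be either of the two sums, so that $(\phi_{2t-1}+\phi_{2t})(x)=a_t/2$. Only one of the two functionals acts on $x$, so $|a_t|\le2\|x\|$. Given a finite nonempty set $F$, put $k=2|F|$ and $T=\{t\in F:t\ge g(k)\}$. Rule (S) gives $\sum_{t\in T}|a_t|\le2g(k)\|x\|$. Since $|F\setminus T|\le g(k)$,
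$$\sum_{t\in F}|a_t|\le4g(k)\|x\|\le6g(|F|)\|x\| .$$

(b) Let $F$ be finite and $\psi\in W_k$. If $k=\infty$ or $\psi$ is regular, then \eqref{E:RIS1} and \eqref{E:RIS2}, applied to $(y_i)$, give $\sum_{t\in F}|\psi(w_t)|\le1+2|F|/f(k)$. So assume that
$$\psi=\frac1{g(k)}\,E\sum_{t\in T}\lambda_t(\psi_{2t-1}+\psi_{2t})$$
is as in (S), where $\psi_s\in A_{l_s}$, $h_{l_s}=(\psi_1,\ldots,\psi_{s-1})$ and $l_1<l_2<\cdots$. Let $r\ge0$ be the largest integer such that $(\psi_s)$ and $(\phi_s)$ have the same first $2r$ terms. Write $\psi=\psi'+\psi''$, where $\psi'$ collects the terms with $t\le r$ and $\psi''$ those with $t>r$. Both belong to $W_k$.

Each $\phi_{2t-1}+\phi_{2t}$ vanishes on all the vectors $w_1,w_2,\ldots$. Hence $\psi'(w_t)=0$ whenever $Ew_t$ equals $0$ or $w_t$. This leaves at most two values of $t$, so
$$\sum_t|\psi'(w_t)|\le2 .$$

We turn to $\psi''$. If $s>2r$ and $l_s=j_i$, then $(\psi_1,\ldots,\psi_{s-1})=(\phi_1,\ldots,\phi_{i-1})$. This forces $i=s$ and, by the maximality of $r$, $i\in\{2r+1,2r+2\}$. For every other $i$, \eqref{E:pair} therefore applies to $y_i$ and to each of the functionals $E\psi_s$ occurring in $\psi''$. There are at most $k$ of these, and they satisfy $l_s\ge s\ge2t_0-1$, where $t_0=\lceil g(k)\rceil$. Since $\sum_{s\ge2t_0-1}2^{-s}=4^{1-t_0}\le1/t_0$, we obtain
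\begin{equation}\label{E:tail}
|\psi''(y_i)|\le\frac1{g(k)}\Big(\frac1{g(k)}+\frac{3k}{n_i}\Big)\le\frac1{f(k)}+\frac{3k}{n_i}\qquad(i\ne2r+1,\,2r+2).
\end{equation}
We bound $|\psi''(w_{r+1})|$ by $1$. For the vectors $y_i$ which make up the other $w_t$, $t\in F$, we use \eqref{E:RIS1} when $n_i<k$ and \eqref{E:tail} when $n_i\ge k$. As $\sum_{n_i\ge k}3k/n_i\le6$, we conclude that
\[
\sum_{t\in F}|\psi(w_t)|\le2+1+\frac12\Big(2+6+\frac{2|F|}{f(k)}\Big)=7+\frac{|F|}{f(k)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Choose a dependent sequence with $u_t\in U$ and $v_t\in V$. All these vectors have norm between $1/2$ and $1$. By Proposition \ref{P:main} and Lemma \ref{L:tame}(b),
$$\Big\|\sum a_tu_t-\sum a_tv_t\Big\|\le2C\|a\|_g\le12C\min\Big(\Big\|\sum a_tu_t\Big\|,\Big\|\sum a_tv_t\Big\|\Big).$$
So the maps $u_t\mapsto v_t$ and $v_t\mapsto u_t$ have norm at most $1+12C$. This proves (b).

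Next put $u=\sum_{t\le m}u_t\in U$ and $v=\sum_{t\le m}v_t\in V$. Proposition \ref{P:main} and Lemma \ref{L:tame}(a) give
$$\|u\|\ge\frac m{6g(m)}\qquad\text{and}\qquad\|u-v\|\le\frac{2Cm}{f(m)}\le\frac{12C}{g(m)}\|u\| .$$
As $m$ is arbitrary, $U$ and $V$ do not form a topological direct sum. By the principle of small perturbations the same holds for any two subspaces, so $X$ is HI. The odd and even terms of an unconditional basic sequence would span such a direct sum, so $X$ contains no such sequence. This proves (a).
\end{proof}

\section{Consequences and complements}\label{S:cons}

\subsection{Sequential minimality}

The following needs neither Gowers' Ramsey theorem nor a passage to a subspace.

\begin{prop}\label{P:seq}
$X$ is sequentially minimal.
\end{prop}

\begin{proof}
In a given block subspace choose $z_1<z_2<\cdots$ such that each $z_j$ belongs to a $j$-pair $(z_j,\zeta_j)$. Let $V$ be any block subspace of $X$. Build a dependent sequence by taking $y_i\in V$ for even $i$, and $(y_i,\phi_i)=(z_{j_i},\zeta_{j_i})$, with $j_i$ large enough, for odd $i$. As shown above, $(y_{2t})\subset V$ is equivalent to the subsequence $(y_{2t-1})$ of $(z_j)$. Finally, every subspace of $X$ contains a copy of a block subspace.
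\end{proof}

\subsection{Local minimality}

A space is {\em locally minimal} if its finite dimensional subspaces embed with a uniform constant into each of its infinite dimensional subspaces. As in \cite{FS}, we obtain this property from copies of $\ell_\infty^p$. They are spanned by interlaced sums like those of Kutzarova and Lin \cite{KL}, which we estimate by Lemma \ref{L:split}.

Fix a tame sequence $(w_t)$. An {\em $m$-sum} is a vector $z=\frac{f(m)}m\sum_{t\in F}w_t$ with $|F|=m$. Lemma \ref{L:tame}(a), \eqref{E:size} and tameness show that $\|z\|\le C$ and that, for $\psi\in W_k$,
\begin{equation}\label{E:msum}
|\psi(z)|\le\begin{cases}C/g(k)&\text{if }k\le m^{1/4},\\ C/f(k)&\text{if }k\le m^{1/4}\text{ and $\psi$ is regular},\\ Cf(m)/m&\text{if }k\ge2^m.\end{cases}
\end{equation}
We call the open interval $(m^{1/4},2^m)$ the {\em window} of $m$.

\begin{lem}\label{L:infty}
For all $p\ge2$ and $n\ge1$ there is $q=q(p,n)$ with the following property. Let $M$ be a set of at most $p$ integers with disjoint windows, such that $f(m)/m\le1/p$ for $m\in M$. For $s\le q$ and $m\in M$ let $z_{s,m}$ be an $m$-sum, these vectors being successive in the lexicographic order of $(s,m)$. Put $z_m=\frac1{3Cq}\sum_{s=1}^qz_{s,m}$. Then, for all scalars $a_m$,
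$$\Big\|\sum_{m\in M}a_mz_m\Big\|_{(n)}\le\max_{m\in M}|a_m| .$$
\end{lem}

\begin{proof}
Assume that $\max|a_m|=1$. The vectors $x_s=\frac1{Cp}\sum_ma_mz_{s,m}$ are successive and lie in $B_X$. Let $\psi\in W_k$ with $k>n_0=2^{p^2}$. Then $g(k)\ge p$ and $k$ lies in at most one window, so $|\psi(x_s)|\le2/p$ by \eqref{E:msum}. Let $d$ be the largest integer with $(4/5)^d\ge2/p$. By \eqref{E:flat}, Lemma \ref{L:split} applies with $b=8$ and $n_1=\cdots=n_d=n_0$. With \eqref{E:cut} it gives
$$\Big\|\sum_{s=1}^qx_s\Big\|_{(n)}\le\frac{5q}{2p}+n(8n_0^d+2)\le\frac{3q}p$$
if $q$ is large enough in terms of $p$ and $n$. It remains to note that $\sum a_mz_m=\frac p{3q}\sum x_s$.
\end{proof}

\begin{cor}[{cf.\ \cite[Theorems 1.8 and 1.9]{FS}}]
$X$ is locally minimal, and it has a subspace which is tight, HI, sequentially minimal and locally minimal.
\end{cor}

\begin{proof}
By Proposition \ref{P:main}, each block subspace contains a tame sequence with $\|w_t\|\ge1/4$. Apply Lemma \ref{L:infty} with $n=1$, $|M|=p$ and $\min M\ge q$. Cutting along the ranges of the $qm$ vectors $w_t$ which occur in $z_m$, we get from \eqref{E:lower}
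$$\Big\|\sum_{m'\in M}a_{m'}z_{m'}\Big\|\ge\frac{|a_m|f(m)}{12Cf(qm)}\ge\frac{|a_m|}{24C}\qquad(m\in M).$$
So the spaces $\ell_\infty^p$ embed with a uniform constant into every block subspace, hence into every subspace. Each finite dimensional space $2$-embeds into some $\ell_\infty^p$, and therefore $X$ is locally minimal.

An HI space is not isomorphic to any proper subspace \cite{GM}. Thus no subspace of $X$ is minimal, that is, embeds into all of its own subspaces. A space without minimal subspaces has a subspace with a tight basis \cite[Theorem 1.1]{FR}. This subspace is HI and locally minimal. Every block sequence of its basis has a further block sequence equivalent to a block sequence of $(e_i)$, so it is sequentially minimal by Proposition \ref{P:seq}.
\end{proof}

\subsection{The space of Ferenczi and Schlumprecht}

We recall what we need from the definition of the real space $\GM$ in \cite[Section 3]{FS}. The letters $\bQ$, $j_s$ and $W_k$ now take a new meaning.

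The definition depends on a lacunary set $J=\{j_1<j_2<\cdots\}$, and we write $L=\{j_2,j_4,\ldots\}$. We assume that $j_1\ge2^{16}$ and $j_{s+1}>\nu(j_s)$, which is compatible with the requirements of \cite{FS}. The countable set $\bQ\subset\coo$ contains the vectors with rational coordinates in $[-1,1]$. It is stable under the regular operation, which sends $\phi_1<\cdots<\phi_k$ to $\frac1{f(k)}\sum\phi_s$. The map $\sigma$ is an injection from the finite sequences in $\bQ$ into $L$, with $\sigma(\psi_1,\ldots,\psi_s)>\max\supp\psi_s$.

The norming set $D$ is the smallest absolutely convex set which contains the $e_i^*$, is stable under restriction to intervals and under the regular operation, and contains $\frac1{g(k)}\sum_{s=1}^k\psi_s$ for each coded sequence $\psi_1<\cdots<\psi_k$ with $l_1\ge j_{2k}$. Here a sequence is {\em coded}, with weights $l_s$, if $f(l_s)\psi_s$ is a sum of $l_s$ successive elements of $D\cap\bQ$, $l_1\in L$ and $l_{s+1}=\sigma(\psi_1,\ldots,\psi_s)$. The weights are then strictly increasing.

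For $2\le k<\infty$ let $W_k$ consist of the restrictions to intervals of the functionals which these two operations produce from $k$ terms, and let $W_\infty=\{\pm e_i^*\}$. Then $D$ is the absolutely convex hull of $\bigcup W_k$, the basis is normalized and bimonotone, and \eqref{E:lower} and \eqref{E:size} hold. Nothing else was used in Section \ref{S:flat} or in Lemma \ref{L:infty}, so these results are valid in $\GM$.

\begin{lem}\label{L:GM}
Let $(w_t)$ be an RIS in $\GM$ with parameters $(n_t)$. Assume that there are disjoint sets $M_t\subset L$ such that
\begin{itemize}
\item[(i)] $|\psi(w_t)|\le2/g(l)+3/n_t$ for all regular $\psi\in W_l$ with $l\in L\setminus M_t$,
\item[(ii)] if $\sigma(\psi_1,\ldots,\psi_s)\in\bigcup_tM_t$, then $\psi_1,\ldots,\psi_s$ vanish on every $w_t$.
\end{itemize}
Then $(w_t)$ is tame.
\end{lem}

\begin{proof}
By \eqref{E:RIS1} and \eqref{E:RIS2} we need only consider $\psi=\frac1{g(k)}E\sum_{s\le k}\psi_s$, with $(\psi_s)$ coded and $l_1\ge j_{2k}$. Let $r$ be the last index with $l_r\in\bigcup M_t$, or $r=1$ if there is none. Write $\psi=\psi'+\psi''$ according to whether $s<r$ or $s\ge r$. By (ii), $\psi'$ vanishes on all but at most two of the $w_t$. Also
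$$\sum_s\frac2{g(l_s)}\le\sum_{i\ge2k}2^{-i}\le\frac1{g(k)} .$$
So (i) gives $|\psi''(w_t)|\le1/f(k)+3k/n_t$ unless $l_r\in M_t$, which happens for at most one $t$. Summing as in Proposition \ref{P:main}, we get $\sum_{t\in F}|\psi(w_t)|\le2+1+2+6+|F|/f(k)$.
\end{proof}

\begin{thm}
For $J$ as above, $\GM$ satisfies {\rm(a)} and {\rm(b)} of Theorem \ref{T:main}.
\end{thm}

\begin{proof}
By Lemma \ref{L:window} with $n\in J\setminus L$, and Lemma \ref{L:GM} with $M_t=\emptyset$, each of $U$ and $V$ contains a normalized tame sequence. We take both supported after $1$. The rational points are dense in each section of $D$ by finitely many coordinates. So, after shrinking the terms, we can attach to each term $x$ of these two sequences a rational $x^*\in D$ with $\ran x^*\subset\ran x$ and $x^*(x)=1/2$.

We follow the bookkeeping of \cite[Section 6]{FS}. At stage $t$ we choose $n_t$, a finite set $M_t\subset L$, vectors $u_t<v_t$ and functionals $\phi_{t,l}\in D$, $l\in M_t$. These vectors and functionals are supported after those of the earlier stages, and the following holds.
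\begin{itemize}
\item[($*$)] For all $t_1<\cdots<t_k\le t$ and $\vp_s=\pm1$ there is a coded sequence $(\lambda_s\phi_{t_s,l_s})_{s\le k}$, with weights $l_s\in M_{t_s}$ and with $\vp_s\lambda_s\in[\frac12,1]$ rational.
\end{itemize}

Put $p=3^t$. Choose $n_t$ with $g(n_t)\ge p$, and large enough for the RIS conditions relative to $w_{t-1}=\frac12(u_{t-1}-v_{t-1})$ if $t>1$. Let $q=q(p,n_t)$. Take one sequence given by ($*$) for each choice of indices less than $t$ and of signs, and also the one-term sequence $(\lambda e_1^*)$ with $\lambda\in[\frac12,1]$ rational. Let $M_t$ be the set of the $\sigma$-values of these sequences, so that $1\le|M_t|\le p$.

The last coefficient of each sequence can take infinitely many values. As $\sigma$ is injective, we can thus make $\min M_t$ as large as we wish. We require that it exceed the elements of the earlier sets and all $j_{2k}$ with $g(k)\le t$. We also require that, for $l\in M_t$, the integer $m=m(l)=\lfloor l/2q\rfloor$ satisfy $m\ge\sqrt l$ and $f(m)/m\le1/(pn_t)$. The window of $m(l)$ then lies in $(l^{1/8},2^l)$. Hence these windows are disjoint and do not meet $L\setminus M_t$.

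Let $u_t=\sum_{l\in M_t}z_{m(l)}$ be built as in Lemma \ref{L:infty} on the tame sequence in $U$, and let $v_t>u_t$ be built in the same way in $V$. Both have $\|\cdot\|_{(n_t)}$-norm at most $1$. To define $\phi_{t,l}$, take the $2qm(l)$ functionals $x^*$ attached to the terms of the two vectors $z_{m(l)}$, add $l-2qm(l)$ distinct coordinate functionals supported after $v_t$, and divide the sum by $f(l)$. Then
\begin{equation}\label{E:phi}
\phi_{t,l}(u_t)=\phi_{t,l}(v_t)=\frac{f(m(l))}{6Cf(l)}\ge\frac1{12C}.
\end{equation}
Property ($*$) for $t_k=t$ follows by appending $\pm\phi_{t,l}$ to the chosen sequence with $\sigma$-value $l$. When $k=1$, any $l\in M_t$ will do. This ends stage $t$.

The sequence $(w_t)$ is an RIS. It satisfies condition (ii) of Lemma \ref{L:GM}, by \eqref{E:phi} and the injectivity of $\sigma$. For (i), let $\psi\in W_l$ be regular, with $l\in L\setminus M_t$. If $l\le n_t$, then $|\psi(w_t)|\le1/f(l)$. If $l>n_t$, then \eqref{E:msum} gives $|\psi(w_t)|\le p/f(l)+1/n_t\le1/g(l)+1/n_t$. So $(w_t)$ is tame.

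Finally let $x$ be $\sum a_tu_t$ or $\sum a_tv_t$. By \eqref{E:phi}, $|a_t|\le12C\|x\|$. Given a finite nonempty set $F$, let $T=\{t\in F:t\ge g(|F|)\}$. If $k=|T|\ge1$, apply ($*$) to $T$ and to the signs of the $a_t$. Since $g(k)\le\min T$, we have $l_1\ge j_{2k}$, and so $\sum_{t\in T}|a_t|\le24Cg(k)\|x\|$. As $|F\setminus T|\le g(|F|)$, it follows that $\|a\|_g\le36C\|x\|$.

We have obtained both conclusions of Proposition \ref{P:main}, with $36C$ in place of $6$. The proof of Theorem \ref{T:main} now applies.
\end{proof}

\subsection{Open problems}

Both $X$ and $\GM$ have special functionals of every size, and our lower estimates use this. So the argument does not settle the following question from \cite{FS}.

\begin{prob}
Does every block subspace of the original space of \cite{GM} contain two intertwined equivalent block sequences?
\end{prob}

As in \cite{FS}, tightness is obtained only on a subspace, through a dichotomy.

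\begin{prob}
Is the basis of $X$ tight?
\end{prob}

\begin{thebibliography}{MR}

\bibitem[AM]{AM} S. A. Argyros and P. Motakis, {\em A hereditarily indecomposable Banach space with rich spreading model structure}, Israel J. Math. 203 (2014), 341--387; arXiv:1206.1279.

\bibitem[FR]{FR} V. Ferenczi and C. Rosendal, {\em Banach spaces without minimal subspaces}, J. Funct. Anal. 257 (2009), 149--193.

\bibitem[FS]{FS} V. Ferenczi and Th. Schlumprecht, {\em Subsequential minimality in Gowers and Maurey spaces}, Proc. London Math. Soc. 106 (2013), 163--202. References are to the version arXiv:1112.2411.

\bibitem[G1]{G1} W. T. Gowers, {\em A solution to Banach's hyperplane problem}, Bull. London Math. Soc. 26 (1994), 523--530.

\bibitem[G2]{G2} W. T. Gowers, {\em An infinite Ramsey theorem and some Banach-space dichotomies}, Ann. of Math. 156 (2002), 797--833.

\bibitem[GM]{GM} W. T. Gowers and B. Maurey, {\em The unconditional basic sequence problem}, J. Amer. Math. Soc. 6 (1993), 851--874.

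\bibitem[J]{J} R. C. James, {\em Uniformly non-square Banach spaces}, Ann. of Math. 80 (1964), 542--550.

\bibitem[KL]{KL} D. Kutzarova and P.-K. Lin, {\em Remarks about Schlumprecht space}, Proc. Amer. Math. Soc. 128 (2000), 2059--2068.

\bibitem[MR]{MR} B. Maurey and H. P. Rosenthal, {\em Normalized weakly null sequence with no unconditional subsequence}, Studia Math. 61 (1977), 77--98.

\bibitem[S1]{S1} Th. Schlumprecht, {\em An arbitrarily distortable Banach space}, Israel J. Math. 76 (1991), 81--95.

\bibitem[S2]{S2} Th. Schlumprecht, {\em How many operators exist on a Banach space?}, Contemp. Math. 321 (2003), 295--333.

\end{thebibliography}

\end{document}
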